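\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\underline{x}}
\newcommand{\Cusp}{\mathcal{C}usp}
\newcommand{\Red}{\mathcal{R}ed}
\newcommand{\Tan}{\mathcal{T}an}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Relative invariants of real symplectic $4$-manifolds\\
and the Poincar\'e--Hopf formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Welschinger invariant, tangency condition, universal curve.}
\footnotetext{AMS Classification: 53D45, 14N35, 14N10, 14P99.}}

\noindent{\bf Abstract:}

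Let $B$ be a surface in the real part of a real symplectic $4$-manifold. Welschinger
obtained an invariant by counting the real rational curves tangent to $\partial B$, with
corrections coming from cuspidal curves, reducible curves and curves with a prescribed
tangent line. We give a short proof of his theorem. For one fixed almost complex
structure, a winding number computation on the real universal curve shows that this count
equals the ordinary Welschinger count of curves through points, multiplied by the
difference of the Euler characteristics of the two sides of $\partial B$.

\section{Statement of the results}

Throughout, $(X,\omega)$ is a closed symplectic $4$-manifold with an antisymplectic
involution $c_X$, whose fixed locus is written $\R X$. We fix a compact surface
$B\subset\R X$ with smooth, possibly empty, boundary $L$. The Euler characteristic is
denoted by $e$.

\subsection{Definitions}
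\label{defs}

The definitions are those of \cite{W3}. Take $d\in H_2(X;\Z)$ with $(c_X)_*d=-d$ and put
$n=c_1(X)d-2$. Let $\x=(x_1,\dots,x_n)$ be distinct points of $X\setminus L$ which are
permuted by $c_X$. The tuple $r$ lists how many of them lie on each component of $\R X$.
We assume $r\neq0$, so that $n\geq1$. At each real point $x_i$ we fix a line
$T_i\subset T_{x_i}\R X$. Let $\R\mathcal J_\omega$ be the space of $\omega$-tame almost
complex structures of class $C^l$, $l\gg1$, making $c_X$ antiholomorphic. A
\emph{generic} $J$ is one in a suitable residual subset of this space.

For generic $J$, the real rational $J$-holomorphic curves of class $d$ through $\x$
include four finite sets:
\begin{itemize}
\item $\Tan_L$, the curves tangent to $L$. The contact occurs at one point and has order
two. Put $\langle C,B\rangle=-1$ if $\R C$ lies in $B$ near this point, and $+1$
otherwise.
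\item $\Tan$, the curves tangent to one of the lines $T_i$ at $x_i$. Put
$\langle C,B\rangle=\langle x_i,B\rangle$.
\item $\Cusp$, the curves with one real ordinary cusp $p$. Put
$\langle C,B\rangle=\langle p,B\rangle$.
\item $\Red$, the curves $C_1\cup C_2$ with two components, both real. Put
$\mult_B(C)=\sum_{p\in\R C_1\cap\R C_2}\langle p,B\rangle$.
\end{itemize}
Here $\langle p,B\rangle$ is $+1$ for $p\in B$ and $-1$ for $p\notin B$. Apart from the
cusps, the singularities of these curves are transverse double points, and no singularity
lies on $\x\cup L$. The \emph{mass} $m(C)$ is the number of real double points where two
conjugate branches meet; such points are called \emph{isolated}. The count under study is
$$\Gamma^{d,B}_r(J,\x)=\sum_{C\in\Tan_L\cup\Tan\cup\Cusp}(-1)^{m(C)}\langle C,B\rangle
-\sum_{C\in\Red}(-1)^{m(C)}\mult_B(C).$$

Let $F$ be a component of $\R X$ which meets $\x$, and let $r+1$ be the tuple obtained
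from $r$ by adding a point on $F$. The ordinary Welschinger invariant $\chi^d_{r+1}$ is the
sum of $(-1)^{m(C)}$ over the real rational curves of class $d$ through a configuration
of $n+1$ points of type $r+1$.

\subsection{The results}

The following is the main theorem of \cite{W3}, where it is stated under the additional
hypothesis $c_1(X)d\neq4$.

\begin{theo}[Welschinger]
\label{main}
The integer $\Gamma^{d,B}_r(J,\x)$ is the same for all configurations $\x$ of type $r$
and all generic $J\in\R\mathcal J_\omega$.
\end{theo}

We prove it by computing this integer.

\begin{theo}
\label{formula}
For generic $J$,
$$\Gamma^{d,B}_r(J,\x)=\big(2e(B\cap F)-e(F)\big)\,\chi^d_{r+1}.$$
\end{theo}

Independence of the lines $T_i$ and invariance under deformation of $(\omega,B)$ can be
read off as well. The invariant $\Gamma^d_r$ of \cite{W2} is $-\Gamma^{d,\emptyset}_r$,
so we also get the following.

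\begin{cor}
\label{cor}
One has $\Gamma^d_r=e(F)\chi^d_{r+1}$. If $B$ is a disk in $F$, then
$\Gamma^{d,B}_r+\Gamma^d_r=2\chi^d_{r+1}$. \qed
\end{cor}

The second relation, and the first one for the projective plane and the hyperboloid, were
found in \cite{W3}; see also the survey \cite{W5}.

\subsection{Earlier work}

The proof in \cite{W3} builds a moduli space of curves tangent to $L$ over the space of
all pairs $(J,\x)$. It shows that the generic critical points of the projection are
nondegenerate, and then examines each wall met by a path of such pairs. For the walls of
the three correction terms it relies on \cite{W2}, where the same programme is carried out
for cuspidal curves.

Here $J$ and $\x$ never move. The real curves through $\x$ form a one-parameter family,
which sweeps out a closed surface $U$ mapping to $F$. The Welschinger signs orient $U$,
and the tangent lines of the curves form a line field along it. The four terms of
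$\Gamma^{d,B}_r$ are then the four kinds of terms in a Poincar\'e--Hopf formula. Only two
local computations are needed, one at a cusp and one at a node. No result of \cite{W2} or
\cite{W3} is used. The classical invariance of $\chi^d_{r+1}$ \cite{W1} is quoted, not
reproved, and it enters only in the last step.

The closest earlier argument is that of Lanzat and Polyak \cite{LP}. For algebraic curves
through $3d-2$ points of $\R^2$, they orient a surface of contact elements by the
Welschinger signs. They deduce a formula for the number of tangencies with an immersed
curve, in which cusps and nodes carry the same weights as below, up to a common sign. The
idea of our proof is theirs in that setting, and Proposition \ref{PH} is a counterpart of
their formula. We work instead on the universal curve, for an arbitrary $X$, a tame $J$
and configurations with imaginary points, and we obtain the term $\Tan$ by cutting along
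the marked sections. This is what leads to Theorems \ref{main} and \ref{formula}. An older
ancestor is the Euler characteristic count in a pencil of cubics \cite{DK}, and the
reading of Welschinger signs as orientations is developed in \cite{So}. The jump of the
mass in \S\ref{cusp} and the count of intersection points in \S\ref{node} go back to
\cite{W1,W3}; we include their short proofs.

The surface $U$ is constructed in \S\ref{moduli}, and the theorems are proved in
\S\ref{proofs}.

\section{Moduli space of real rational curves through $\x$}
\label{moduli}

\subsection{Standard facts}

We use Gromov compactness, positivity of intersections and the adjunction formula
\cite{MS}. By the latter, a simple rational curve of class $d$ has
$$\delta=\tfrac12(d^2-n)$$
double points, an ordinary cusp counting for one. We also use the four facts below.

\medskip\noindent
{\bf (A) Transversality} (\cite[Ch.~3]{MS}, \cite[\S1 and Prop.~2.7, 2.8]{W1}).
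For generic $J$, the simple rational curves of a class $a$ through $k$ given points of
$\x$ form a regular moduli space of real dimension $2(c_1(X)a-1-k)$. When these points are
permuted by $c_X$, the real curves form a manifold of half that dimension. The four sets
of \S\ref{defs} are as described there. The curves of $\Cusp\cup\Red$ are transverse to
$L$ and to the lines $T_i$. Every irreducible real rational curve of class $d$ through
$\x$ is immersed, unless it belongs to $\Cusp$.

\medskip\noindent
{\bf (B) Normal bundle} (\cite{HLS,IS}).
Let $u:\C P^1\to X$ be a simple $J$-holomorphic map of class $d$ whose differential has
$k$ zeros, counted with multiplicity. Its normal bundle has degree $n-k$. Let $v$ be an
infinitesimal deformation of $u$. Either the normal component of $v$ has isolated zeros,
all of positive multiplicity and nondegenerate when the multiplicity is one, or it
vanishes identically. In the latter case $v=du(w)$, where $w$ is a meromorphic vector
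field whose poles are bounded by the zeros of $du$.

\medskip\noindent
{\bf (C) Gluing} (\cite[Thm.~$1'$ and Cor.~2]{Si}, \cite[Ch.~10]{MS}; see
\cite[Prop.~2.14]{W1} for the real case).
Let $C_1\cup C_2\in\Red$, where $C_j$ contains $c_1(X)[C_j]-1$ points of $\x$. Let $u_0$ be
the rational stable map obtained by joining the two components at a point of
$\R C_1\cap\R C_2$. The stable maps through $\x$ near $u_0$ form a continuous family
$u_\lambda$, indexed by small $\lambda\in\C$, in whose domain the node $zw=0$ is replaced
by $zw=\lambda$. Continuity holds in the $C^0$ topology, and in the $C^1$ topology away
from the node. The real members are those with $\lambda\in\R$.

\medskip\noindent
{\bf (D) Invariance of the count through points} (\cite[Thm.~0.1]{W1}, with the
correction in \cite{W4}).
For a real configuration of $n+1$ points and generic $J$, the rational curves of class $d$
through these points are finite in number, irreducible, and have only transverse double
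points, away from the configuration. The sum of $(-1)^{m(C)}$ over the real ones depends
neither on $J$ nor on the configuration of the given type.

\medskip
From now on $\x$ and a generic $J$ are fixed.

\subsection{The real universal curve}

Let $M$ be the space of real stable maps of genus zero and class $d$, with marked points
$z_1,\dots,z_n$ sent to $x_1,\dots,x_n$. Let $U\to M$ be the family whose fibre is the real
locus of the domain.

\begin{lemma}
\label{compact}
The elements of $M$ with smooth domain are simple maps. The other elements correspond
bijectively to the pairs $(C,p)$ with $C=C_1\cup C_2\in\Red$ and
$p\in\R C_1\cap\R C_2$. The space $U$ is a closed topological surface.
\end{lemma}

\begin{proof}
Consider an element of $M$. Let $A_1,\dots,A_k$ be the distinct simple curves in its
image, with multiplicities $a_j$, and put $c_j=c_1(X)[A_j]$. By (A), $c_j\geq1$ and $A_j$
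contains at most $c_j-1$ points of $\x$. Thus $n\leq\sum(c_j-1)$. Since $n+2=\sum a_jc_j$,
we get
$$k+\sum(a_j-1)c_j\leq2.$$
A multiplicity $a_j>1$ would force $k=1$, $a_1=2$, $c_1=1$, and so $n=0$, which is
excluded. Hence all $a_j$ equal $1$ and $k\leq2$. If $k=2$, then each $A_j$ contains
exactly $c_j-1$ points of $\x$, and none of these lies on both curves.

There is no constant component. Indeed, a maximal tree of constant components carries at
most one marked point. By stability it would have to carry one and to meet two nonconstant
components, so that some $x_i$ would lie on $A_1\cap A_2$. Finally, when $k=2$, the
involution preserves the component containing a real marked point. It therefore preserves
both components and fixes the node.

By Gromov compactness, (A) and (C), $M$ is a closed one-dimensional manifold. The family
$U\to M$ is a circle bundle except at the nodes, where it has the form
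$(z,w)\in\R^2\mapsto zw$.
\end{proof}

Each fibre of $U$ is connected and contains the real marked points. The stable maps
therefore define a continuous map $\ev:U\to F$. (If $\x$ meets two components of $\R X$,
then $U$ is empty and all our counts vanish.) Each real $x_i$ gives a section
$Z_i\subset U$, which $\ev$ contracts to $x_i$. We put $Z=\bigcup Z_i$.

We call a fibre \emph{special} if it is cuspidal or reducible. There are finitely many
special fibres, and each has one \emph{singular point}, namely the cusp or the node of the
domain. At any other point $q\in U$, the image of the fibre has a tangent line
$\ell(q)\subset T_{\ev(q)}F$, which depends continuously on $q$.

\begin{lemma}
\label{jacobian}
Outside the special fibres, the Jacobian of $\ev$ vanishes exactly along $Z$, and it does
so to first order.
\end{lemma}

\begin{proof}
Let $u_s$ be a local parametrization of $M$ with $u_0$ immersed, and put
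$v=\partial_su_s|_{s=0}$. The normal component of $v$ is not identically zero, since by (B)
$v$ would otherwise be an infinitesimal reparametrization. It vanishes at the $n$ marked
points, and the normal bundle has degree $n$. So these zeros are nondegenerate and there
are no others. Along the real locus, this normal component is the Jacobian of $\ev$, up to
a nonvanishing factor.
\end{proof}

\subsection{Orientation and degree}
\label{orientation}

For a non-special fibre, let $\kappa$ be the number of self-crossings of a generic
perturbation of the immersed circle in $F$, and put $\epsilon=(-1)^{\delta-\kappa}$. The
parity of $\kappa$ is invariant under regular homotopy, so $\epsilon$ is locally constant.
For a curve $C$ with only transverse double points we have $\epsilon=(-1)^{m(C)}$, because
the imaginary double points come in pairs.

\emph{Until the end of \S\ref{index}, we assume that $F$ is oriented.} If $F$ is not
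orientable, we replace it by its orientation double cover and pull back $U$, $B$, $L$, the
points $x_i$ and the lines $T_i$. The arguments are unchanged. So is the degree $W$ defined
below, while $e(B)$ and all the counts in Proposition \ref{PH} are doubled. That
proposition thus holds for $F$ itself.

Outside $Z$ and the special fibres, $\ev$ is a local diffeomorphism. \emph{We orient this
part of $U$ by $\epsilon$ times the pull-back of the orientation of $F$.} By Lemma
\ref{jacobian}, this orientation is reversed across $Z$.

Suppose that the orientation extends near a singular point $q$. The \emph{index} of $\ell$
at $q$ is then the angle through which $\ell$ turns along a small positive loop around $q$,
measured in an oriented chart of $F$ and divided by $2\pi$.

\begin{prop}
\label{local}
Let $q$ be the singular point of a special fibre, and let $C$ be the corresponding curve.
The orientation extends to a neighbourhood of $q$. The index of $\ell$ at $q$ is
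$(-1)^{m(C)}$ if $q$ is a cusp, and $-(-1)^{m(C)}$ if $q$ is a node.
\end{prop}

This is proved in \S\S\ref{cusp} and \ref{node}. It implies that \emph{the orientation
extends to all of $U\setminus Z$}. Indeed, a special fibre minus its singular point is a
union of open arcs. As one travels along such an arc, the orientations on its two sides are
both reversed at each crossing with $Z$, and nowhere else. They agree near the ends of the
arc, hence all along it.

Over the connected surface $F\setminus\x$, the map $\ev$ is now a proper map between
oriented surfaces. Let $W$ be its degree. For every $y\in F\setminus\x$ outside the images
of the special fibres,
\begin{equation}
\label{degree}
W=\sum_{q\in\ev^{-1}(y)}\epsilon(q).
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{formula}}
\label{proofs}

\subsection{Neighbourhood of a cusp}
\label{cusp}

Let $u_s$ be a local parametrization of $M$ such that $u_0$ has its cusp at the origin of
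an affine coordinate $t$ of $\C P^1$, defined over $\R$. Choose a chart $\C^2$ of $X$
centred at the cusp, in which $c_X$ is complex conjugation and $J(0)=i$. Since
$J(u_0(t))=i+O(|t|^2)$, the $3$-jet of $u_0$ is holomorphic. The cusp being ordinary, a
real linear change of coordinates gives $u_0(t)=(t^2,t^3)+O(|t|^4)$. Changing the signs of
$t$ and of the second coordinate if necessary, we may assume that $\R^2$ is a positive
chart of $F$.

The normal bundle of $u_0$ has degree $n-1$, while the normal component of
$v=\partial_su_s|_{s=0}$ vanishes at the $n$ marked points. By (B), $v=du_0(w)$, where $w$
has at most a simple pole, located at $t=0$. This pole is present, since $v$ is not a
reparametrization. After rescaling $s$ we have $w=(t^{-1}+O(1))\partial_t$, and so
$v=(2+O(|t|),\,3t+O(|t|^2))$. Therefore
\begin{equation}
\label{model}
u_s(t)=(t^2+2s+R_1,\ t^3+3st+R_2).
\end{equation}
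Here, if $t,\bar t$ have weight $1$ and $s$ has weight $2$, the Taylor expansions of $R_1$
and $R_2$ start in weights at least $3$ and $4$ respectively.

Put $s=\pm\eta^2$ and $t=\eta\tau$, and divide the two coordinates by $\eta^2$ and
$\eta^3$. As $\eta\to0$, the map (\ref{model}) converges in $C^1$ on compact sets to
$(\tau^2\pm2,\ \tau^3\pm3\tau)$. This curve has a transverse double point at
$\tau^2=\mp3$. Hence $u_s$ has a double point near the cusp, with real branches for $s<0$
and conjugate branches for $s>0$. Its other $\delta-1$ double points are deformations of
those of $C$, and keep their types. It follows that
$$\epsilon=(-1)^{m(C)}\ \text{ for }s<0,\qquad\epsilon=-(-1)^{m(C)}\ \text{ for }s>0.$$

Now let $t$ be real. By (\ref{model}), the Jacobian $\det(\partial_tu_s,\partial_su_s)$
equals $-6s+O(s^2)$ at $t=0$. By Lemma \ref{jacobian}, it thus has the sign of $-s$ near
$q$ whenever $s\neq0$. The two changes of sign cancel, so that the orientation is
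$(-1)^{m(C)}dt\wedge ds$ on both sides. It therefore extends.

Finally, $\ell$ is spanned by $\partial_tu_s(t)$. The map $(t,s)\mapsto\partial_tu_s(t)$
vanishes at the origin, where its differential is
$\left(\begin{smallmatrix}2&*\\0&3\end{smallmatrix}\right)$. The index is thus $+1$ for the
orientation $dt\wedge ds$, and $(-1)^{m(C)}$ for ours. \qed

\subsection{Neighbourhood of a node}
\label{node}

Let $q$ be the node of the fibre given by $(C,p)$, and let $C_\lambda$ be the real curves
provided by (C), with $C_0=C$. The adjunction formula, applied to $C_1$ and $C_2$, shows
that $C$ has $\delta$ double points other than $p$. They persist in $C_\lambda$ with their
types. For $\lambda\neq0$ they exhaust the double points of $C_\lambda$. So $C_\lambda$ is
embedded near $p$, and $\epsilon=(-1)^{m(C)}$ for both signs of $\lambda$.

For $\lambda\neq\mu$, the curves $C_\lambda$ and $C_\mu$ have no common component. They
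meet at the $n$ points of $\x$, and twice near each of these $\delta$ double points. Since
$n+2\delta=d^2$, they meet nowhere else. Hence $\ev$ is injective near $q$. By invariance
of domain, it is a homeomorphism from a neighbourhood of $q$ onto a neighbourhood of $p$.
As $\epsilon$ is constant, the orientation extends. It remains to show that $\ell$, seen
through $\ev$ as a line field on a punctured neighbourhood of $p$ in $F$, has index $-1$.

Take coordinates in which the two branches of $\R C$ at $p$ are the axes, and fix a small
square $Q$ centred at $p$, with sides parallel to the axes. For small $\lambda>0$, the four
branches of $zw=\pm\lambda$ give four embedded arcs in $Q$, one in each quadrant. Together
with four short segments of $\partial Q$ crossing the axes, they bound a curvilinear
octagon around $p$. By $C^1$ convergence away from the node, its eight exterior angles tend
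to $\pi/2$ as $\lambda\to0$. By the theorem of turning tangents, the tangent therefore
turns along the four arcs by a total of $2\pi-8\cdot\frac\pi2+o(1)$. The field $\ell$ is
tangent to these arcs and turns by $o(1)$ along the short segments. Its total rotation is a
multiple of $\pi$, so it equals $-2\pi$. This completes the proof of Proposition
\ref{local}. \qed

\subsection{The Poincar\'e--Hopf formula}
\label{index}

Assume that $B\subset F$, and put
$$T(B)=\sum_{C\in\Tan_L}(-1)^{m(C)}\langle C,B\rangle,\qquad
S(B)=\sum_{\substack{C\in\Tan\cup\Cusp\\ \langle C,B\rangle=+1}}(-1)^{m(C)}
-\sum_{C\in\Red}(-1)^{m(C)}\,\#(\R C_1\cap\R C_2\cap B).$$

\begin{prop}
\label{PH}
One has $T(B)+2S(B)=2e(B)\,W$.
\end{prop}

\begin{proof}
Choose a vector field $V$ on $B$ which is nonzero and tangent to $L$ along $L$, and which
spans $T_i$ at each $x_i\in B$. We may assume that its zeros are isolated and avoid the
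images of the special fibres. The sum of their indices is $e(B)$.

The set $\ev^{-1}(B)$ is a compact surface with boundary $\ev^{-1}(L)$. This follows from
Lemma \ref{jacobian} outside the special fibres, and from the transversality to $L$ in (A)
along them. Remove from it small disks around the singular points and around the preimages
of the zeros of $V$. Then cut it along the sections $Z_i$ with $x_i\in B$. The result is a
compact oriented surface $\Sigma$. Fix a metric on $F$. The angle from $V(\ev(q))$ to
$\ell(q)$ defines a continuous map
$$\theta:\Sigma\to\R/\pi\Z,$$
whose restriction to $\partial\Sigma$ must have degree zero. We compute this degree on each
of the four parts of the boundary. Note that a full turn has degree $2$, and that the
circles around the removed disks are negatively oriented.

\smallskip
\emph{1) Zeros of $V$.} Let $q$ lie over a zero $y$. The field $\ell$ is continuous at $q$,
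and $\ev$ has local degree $\epsilon(q)$. The circle around $q$ thus contributes
$2\epsilon(q)\ind_yV$. By (\ref{degree}), these circles contribute $2e(B)W$ in total.

\smallskip
\emph{2) Singular points.} Here $V$ does not vanish. By Proposition \ref{local}, a cusp
contributes $-2(-1)^{m(C)}$ and a node contributes $+2(-1)^{m(C)}$.

\smallskip
\emph{3) The two sides of $Z_i$.} We count the zeros of $\theta$. They are given by the
curves of $\Tan$ which are tangent to $T_i$, and lie on non-special fibres. Near such a
zero, take a coordinate $s$ on $M$ and a fibre coordinate $t$ with $Z_i=\{t=0\}$. Then
$\ev(t,s)=x_i+t\,a(s)+O(t^2)$, with Jacobian $t\det(a,a')+O(t^2)$. By Lemma
\ref{jacobian}, $\det(a,a')\neq0$, and this is a positive multiple of the derivative of
$\theta$ along $Z_i$. We may therefore take $s=\theta|_{Z_i}$. On both sides, the
orientation of $\Sigma$ is then $\epsilon\,d|t|\wedge ds$, and the boundary orientation is
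$-\epsilon\,ds$. Each of these curves thus contributes $-2(-1)^{m(C)}$.

Together, 2) and 3) contribute $-2S(B)$.

\smallskip
\emph{4) The curve $\ev^{-1}(L)$.} The zeros of $\theta$ are now given by the curves
$C\in\Tan_L$. Near such a zero, $\ev$ is a local diffeomorphism of degree $(-1)^{m(C)}$.
Take positive coordinates $(\xi,\zeta)$ on $F$, centred at the point of contact, with
$B=\{\zeta\geq0\}$. Then $L$ is oriented by increasing $\xi$. Let $\sigma(\xi,\zeta)$ be
the slope of $\ell$. The branch of $\R C$ solves $\zeta'=\sigma(\xi,\zeta)$, so it is the
graph $\zeta=\frac12\partial_\xi\sigma(0,0)\,\xi^2+o(\xi^2)$. The contact has order two,
so $\partial_\xi\sigma(0,0)$ is nonzero, and its sign is $-\langle C,B\rangle$. This is
also the sign with which $\theta$ crosses zero as $\xi$ increases along $L$. This part
therefore contributes $-T(B)$.

\smallskip
Adding up, we get $2e(B)W-2S(B)-T(B)=0$.
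\end{proof}

\subsection{End of the proofs}

All the points of contact, cusps and nodes which contribute to $\Gamma^{d,B}_r(J,\x)$ lie
in $\ev(U)\subset F$. We may thus replace $B$ by $B\cap F$. Let $B'$ be the closure of
$F\setminus B$. The definitions give $T(B')=-T(B)$ and
$$\Gamma^{d,B}_r(J,\x)=T(B)+S(B)-S(B').$$
Apply Proposition \ref{PH} to $B$ and to $B'$, subtract, and divide by two. Since
$e(B)+e(B')=e(F)$, we obtain
\begin{equation}
\label{fixedJ}
\Gamma^{d,B}_r(J,\x)=\big(e(B)-e(B')\big)W=\big(2e(B)-e(F)\big)W.
\end{equation}

To identify $W$, fix in advance a point $y\in F\setminus\x$, and include in the genericity
of $J$ that (D) applies to $\x\cup\{y\}$. The points of $\ev^{-1}(y)$ then correspond
bijectively to the real rational curves of class $d$ through $\x\cup\{y\}$, and none of
them lies on a special fibre. By (\ref{degree}) and (D), $W=\chi^d_{r+1}$. This proves
Theorem \ref{formula}. Its right-hand side involves neither $J$ nor $\x$, which proves
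Theorem \ref{main}. \qed

\subsection{Final remarks}

1) The identity (\ref{fixedJ}) is obtained without any invariance statement. Fact (D) only
serves to show that the single integer $W$ does not depend on $(J,\x)$.

\smallskip\noindent
2) The hypothesis $c_1(X)d\neq4$ of \cite{W2,W3} rules out multiple curves which may appear
along a path of pairs $(J,\x)$. By Lemma \ref{compact}, there are none for a fixed generic
pair. This is why the hypothesis can be dropped.

\smallskip\noindent
3) As a check on the signs, consider the conics through four real points of $\C P^2$. The
surface $U$ is $\R P^2$ blown up at these points. There are four curves in $\Tan$, three in
$\Red$ and none in $\Cusp$, so that $\Gamma^2_4=4-3=1$. This agrees with the value
$e(\R P^2)\chi^2_5$ given by Corollary \ref{cor}.

\begin{thebibliography}{HLS}

\bibitem[DK]{DK} A.~Degtyarev and V.~Kharlamov. Topological properties of real algebraic
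varieties: du c\^ot\'e de chez Rokhlin. \emph{Russian Math. Surveys} 55 (2000), 735--814.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav. On genericity for holomorphic
curves in four-dimensional almost-complex manifolds. \emph{J. Geom. Anal.} 7 (1997),
149--159.

\bibitem[IS]{IS} S.~Ivashkovich and V.~Shevchishin. Structure of the moduli space in a
neighborhood of a cusp-curve and meromorphic hulls. \emph{Invent. Math.} 136 (1999),
571--602.

\bibitem[LP]{LP} S.~Lanzat and M.~Polyak. Counting real curves with passage/tangency
conditions. \emph{J. London Math. Soc.} 85 (2012). arXiv:1011.1686.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and symplectic
topology}. AMS Colloquium Publications 52, 2004.

\bibitem[Si]{Si} J.-C.~Sikorav. The gluing construction for normally generic
$J$-holomorphic curves. \emph{Fields Inst. Commun.} 35 (2003). arXiv:math/0102004.

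\bibitem[So]{So} J.~Solomon. Intersection theory on the moduli space of holomorphic curves
with Lagrangian boundary conditions. arXiv:math/0606429.

\bibitem[W1]{W1} J.-Y.~Welschinger. Invariants of real symplectic $4$-manifolds and lower
bounds in real enumerative geometry. \emph{Invent. Math.} 162 (2005), 195--234.

\bibitem[W2]{W2} J.-Y.~Welschinger. Invariants of real symplectic four-manifolds out of
reducible and cuspidal curves. \emph{Bull. Soc. Math. France} 134 (2006).
arXiv:math/0502355.

\bibitem[W3]{W3} J.-Y.~Welschinger. Towards relative invariants of real symplectic
four-manifolds. \emph{Geom. Funct. Anal.} 16 (2006). arXiv:math/0502358.

\bibitem[W4]{W4} J.-Y.~Welschinger. Open Gromov--Witten invariants in dimension four.
\emph{J. Symplectic Geom.} 13 (2015), 1075--1100.

\bibitem[W5]{W5} J.-Y.~Welschinger. Invariants entiers en g\'eom\'etrie \'enum\'erative
r\'eelle. \emph{Proceedings of the ICM}, 2010. arXiv:1003.2707.

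\end{thebibliography}

\end{document}
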